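\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,times}
\usepackage[round]{natbib}

\newcommand{\Ex}{\mathrm{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\rank}{\mathrm{rank}}
\newcommand{\col}{\mathrm{col}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathsf{X}}
\newcommand{\Ss}{\mathsf{S}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\tv}[1]{\lVert #1\rVert_{\mathrm{TV}}}

\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title{Gibbs samplers for Bayesian shrinkage models with random effects\\
are geometrically ergodic whenever the posterior is proper}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\citet{AH19} proposed a hybrid Gibbs sampler for the general linear mixed model with a normal-gamma shrinkage prior on the regression coefficients. They proved that it is geometrically ergodic under a rank condition and lower bounds on the prior shape parameters, one of which grows linearly with the number of coefficients. We remove all of these conditions. For arbitrary design matrices, and for proper or improper priors on the precisions, the hybrid sampler is geometrically ergodic if and only if the posterior is proper. So are the deterministic and random scan three-block Gibbs samplers. We also determine exactly when the posterior is proper. The proof establishes a Poincar\'e inequality for a large class of conditionally Gaussian models. This class also contains the classical mixed model with improper priors and horseshoe regression with a half-Cauchy global scale.
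\end{abstract}

\section{Introduction}

Consider the general linear mixed model
\[
Y=X\beta+\sum_{i=1}^m Z_iu_i+e ,
\]
in which $X$ is a known $n\times p$ matrix and $Z_i$ is a known $n\times q_i$ matrix. The error $e\sim\mathrm N_n(0,\lambda_0^{-1}I)$ and the random effects $u_i\sim\mathrm N_{q_i}(0,\lambda_i^{-1}I)$ are independent. Write $Z=(Z_1\cdots Z_m)$, $W=(X\;Z)$, $q=\sum_i q_i$, $\theta=(\beta^T\,u_1^T\cdots u_m^T)^T$ and $\lambda=(\lambda_0,\dots,\lambda_m)$.

When $p$ is large, one wants a prior that favors nearly sparse $\beta$. \citet{AH19} adopted the normal-gamma prior of \citet{GB10}, which gives
\begin{equation}\label{eq:prior}
\beta\mid u,\tau,\lambda\sim\mathrm N_p(0,\lambda_0^{-1}D_\tau),\qquad
\pi(\tau,\lambda)\propto\prod_{j=1}^p\tau_j^{c-1}e^{-d\tau_j}\prod_{i=0}^m\lambda_i^{a_i-1}e^{-b_i\lambda_i},
\end{equation}
where $D_\tau=\mathrm{diag}(\tau_1,\dots,\tau_p)$ and $c,d>0$. They took every $a_i$ and $b_i$ to be positive. We allow $a_i\in\R$ and $b_i\ge0$, so the usual improper priors on the precisions are included.

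Each of $\theta$, $\lambda$ and $\tau$ has a standard full conditional distribution, so there is a three-block Gibbs sampler. Abrahamsen and Hobert studied a variant with state $(\theta,\lambda)$ and a fixed selection probability $r\in(0,1)$.

\medskip\hrule\medskip
\noindent One iteration of the hybrid algorithm, from the state $(\theta,\lambda)$:
\begin{enumerate}
\item Draw $\tau$ from $\pi(\tau\mid\theta,\lambda,y)$.
\item With probability $r$, replace $\theta$ by a draw from $\pi(\theta\mid\lambda,\tau,y)$. Otherwise, replace $\lambda$ by a draw from $\pi(\lambda\mid\theta,\tau,y)$.
\end{enumerate}
\hrule\medskip

A Markov transition function $P$ is \emph{geometrically ergodic} if there are a probability measure $\nu$, a finite function $M$ and a constant $\rho<1$ such that $\tv{P^k(z,\cdot)-\nu}\le M(z)\rho^k$ for every state $z$ and every $k$. This property is the usual justification for Monte Carlo standard errors \citep{JH01}. \citet{AH19} proved it for the hybrid chain, with proper priors, when
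\begin{equation}\label{eq:old}
\rank(Z)=q,\qquad a_0>\tfrac12\{\rank(X)-n+(2c+1)p+2\},\qquad a_1,\dots,a_m>1 .
\end{equation}
To our knowledge, these conditions have not been weakened. The first excludes crossed and nested factors in their usual coding. The second forces a very informative prior when $p$ is large: to satisfy it with $n=100$ and $p=200$, \citet{BHJK21} used $a_0=152$. Both papers leave the convergence rates of the three-block Gibbs samplers open.

Our main result shows that nothing beyond propriety of the posterior is needed. Put $Z_0=I_n$. For $S\subseteq\{0,\dots,m\}$, let $a(S)=\sum_{i\in S}a_i$, and let $Z_S$ be the matrix formed from the blocks $Z_i$ with $i\in S$. By convention, $Z_\emptyset$ has column space $\col(Z_\emptyset)=\{0\}$.

\begin{proposition}\label{prop:main}
For every $r\in(0,1)$, the following statements are equivalent.
\begin{enumerate}
\item[(a)] The hybrid chain is well defined and geometrically ergodic.
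\item[(b)] The posterior is proper.
\item[(c)] Every nonempty $S\subseteq\{0,\dots,m\}$ satisfies both of the following:
\begin{enumerate}
\item[(i)] $2a(S)+\rank(Z_S)>0$;
\item[(ii)] if $b_i=0$ for all $i\in S$ and $y\in\col(Z_{S^c})$, then $2a(S)+n-\rank(Z_{S^c})<0$.
\end{enumerate}
\end{enumerate}
The same equivalence holds for the three-block Gibbs sampler, with any deterministic order of updates or any positive selection probabilities. In particular, if all $a_i$ and $b_i$ are positive, then all of these chains are geometrically ergodic for every $X$, $Z$, $y$, $c$ and $d$.
\end{proposition}

Condition (c) does not involve $X$, $p$, $c$ or $d$. For example, with the prior $\lambda_0^{-1}$ on $\lambda_0$ and proper priors on the other precisions, it says just that $y\notin\col(Z)$.

We deduce Proposition~\ref{prop:main} from a general result, Proposition~\ref{prop:general}, which bears on several related models. For the mixed model with a flat prior on $\beta$, \citet{RH12} singled out geometric ergodicity under propriety alone as the best result one could hope for, and proved it under somewhat stronger conditions; see also \citet{AH17}. Corollary~\ref{cor:flat} closes that gap. \citet{PK14} handled the normal-gamma prior without random effects. For horseshoe regression, \citet{BKP22} required a negative moment of order about $p/2$ of the global variance parameter. \citet{Ham25} lowered the order to about $p/5$, and removed the requirement for certain reparametrized algorithms. Recent work on mixed and latent Gaussian models with scale mixtures includes \citet{Awa26}, where the variance parameters are held fixed, and \citet{dH26a,dH26b}, whose results carry conditions on the gamma shapes and the mixing laws.

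These analyses rely mainly on drift functions built for the particular sampler. We instead prove a Poincar\'e inequality, using the fact that the logarithms of the relevant determinants are piecewise linear in the log variances, up to a bounded error. The argument borrows path comparison of Dirichlet forms \citep{DS91} and the strategy of combining a tail estimate with a local Poincar\'e inequality \citep{BBCG08}. That a spectral gap passes between scans, and to larger blocks, is due to \citet{CLM23} and \citet{MH26}; we include a short proof of the case we need. Our results are qualitative. We do not estimate how $\rho$ depends on $n$ and $p$, as \citet{CQ25} do for the Bayesian lasso.

Section~\ref{sec:samplers} defines the Markov chains and states the general result. That result is proved in Section~\ref{sec:general}, and Proposition~\ref{prop:main} in Section~\ref{sec:main}. The Appendices contain the propriety calculation and the proofs of the lemmas.

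\section{The Hybrid Sampler and Its Relatives}\label{sec:samplers}

Let $x=(\log\lambda_0,\dots,\log\lambda_m,\log\tau_1,\dots,\log\tau_p)$. A coordinatewise change of variables does not affect Gibbs updates. Including the Jacobian, the posterior density of $(\theta,x)$ is proportional to $e^{-\psi-H}$, where
\begin{equation}\label{eq:post}
\begin{aligned}
-\psi&=\Big(a_0+\frac{n+p}2\Big)\log\lambda_0+\sum_{i=1}^m\Big(a_i+\frac{q_i}2\Big)\log\lambda_i+\Big(c-\frac12\Big)\sum_{j=1}^p\log\tau_j,\\
H&=1+\lambda_0\Big(b_0+\frac{\norm{y-W\theta}^2}2\Big)+\sum_{i=1}^m\lambda_i\Big(b_i+\frac{\norm{u_i}^2}2\Big)+\sum_{j=1}^p\Big(\frac{\lambda_0}{\tau_j}\,\frac{\beta_j^2}2+d\tau_j\Big).
\end{aligned}
\end{equation}
The constant $1$ is included for later convenience. The full conditionals are normal for $\theta$, gamma for each $\lambda_i$, and generalized inverse Gaussian for each $\tau_j$. They can degenerate on a null set of values of $\theta$, so the state space of the hybrid chain is taken to be
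\[
\X=\big\{(\theta,\lambda):\ \beta_j\ne0\text{ for all }j,\ \ b_0+\norm{y-W\theta}^2>0,\ \ b_i+\norm{u_i}^2>0\text{ for }i\ge1\big\}.
\]
(We assume $W\neq0$, merely to guarantee that $\X$ is nonempty.) When all $b_i>0$, this is the state space used by \citet{AH19}. The three-block samplers live on $\X\times(0,\infty)^p$. A chain is \emph{well defined} if its conditional densities can be normalized at every state.

We now isolate the features of \eqref{eq:post} that matter. Call a function $\Phi:\R^K\to\R$ \emph{conical} if it is Lipschitz and differs by a bounded function from some $\Phi_\infty$ satisfying $\Phi_\infty(tx)=t\Phi_\infty(x)$ for all $t\ge0$. Then $\Phi_\infty(x)=\lim_{t\to\infty}\Phi(tx)/t$, so $\Phi_\infty$ is Lipschitz too. Conical functions form a vector space that contains the linear functions. An \emph{exponential sum} is a finite sum $\sum_i\alpha_ie^{s_i^Tx}$ with all $\alpha_i>0$. Its logarithm is conical, with homogeneous part $\max_is_i^Tx$.

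For $\theta\in\R^N$ and $x\in\R^K$, consider
\begin{equation}\label{eq:class}
g(\theta,x)=e^{-\psi(x)-H(\theta,x)},\qquad H(\theta,x)=1+\sum_{l=1}^Le^{v_l^Tx}R_l(\theta),
\end{equation}
where $\psi$ is conical, $v_l\in\R^K$, and each $R_l$ is a nonnegative polynomial of degree at most two that is not identically zero. We call $H$ the \emph{energy}. The state space is $\Ss=\Theta\times\R^K$, where $\Theta=\{\theta:R_l(\theta)>0\text{ for all }l\}$ is open and has a null complement.

A \emph{block} is a nonempty subset of the $K+1$ components $\theta,x_1,\dots,x_K$. Note that $\theta$ counts as one component. To update a block is to redraw it from its conditional distribution given the other components. A \emph{Gibbs sampler} is specified by finitely many finite lists of blocks, each with a positive probability, such that every component occurs in some list. At each iteration, a list is chosen and its blocks are updated in order. Deterministic, random and hybrid scans are all of this form.

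\begin{proposition}\label{prop:general}
Suppose that the function $g$ in \eqref{eq:class} is integrable, and let $\pi\propto g$ be the corresponding probability density. Then every Gibbs sampler for $\pi$ is well defined on $\Ss$ and geometrically ergodic. Moreover, its Markov operator has norm less than one on the mean-zero functions in $L^2(\pi)$.
\end{proposition}

\begin{corollary}\label{cor:flat}
Give $\beta$ a flat prior, keep the prior on $\lambda$ in \eqref{eq:prior}, and suppose that $\rank(X)=p<n$. Let the columns of $U$ be an orthonormal basis of $\col(X)^\perp$. The posterior is proper if and only if condition (c) of Proposition~\ref{prop:main} holds with $n$, $y$ and $Z_i$ replaced by $n-p$, $U^Ty$ and $U^TZ_i$. Whenever it is proper, the two-block Gibbs sampler for $(\theta,\lambda)$ is geometrically ergodic.
\end{corollary}

The conditions of \citet{STH01} for this model are sufficient for propriety and nearly necessary. Corollary~\ref{cor:flat} gives the exact range.

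\begin{remark}
A half-Cauchy prior on a scale $e^{x_j/2}$ adds the conical function $\log(1+e^{x_j})-x_j/2$ to $\psi$. Proposition~\ref{prop:general} therefore covers horseshoe regression with half-Cauchy local and global scales and an inverse gamma error variance, for every design. It applies with or without the auxiliary variables of \citet{MS16}, and needs no truncation or moment condition. It also covers Student's $t$ errors and random effects with any fixed degrees of freedom. It covers variance-gamma random effects with any shape, including the range $(0,1/2]$ left open by \citet{dH26a}. Their theorem does allow mixing laws, such as discrete ones, that are outside \eqref{eq:class}.
\end{remark}

\begin{remark}
It is essential that $\theta$ be updated as a whole; see \citet{PR08} for the underlying phenomenon. Take $g\propto\exp\{x-e^x(1+\theta_1^2)-(\theta_1-\theta_2)^2\}$, so that $\theta_1$ is Cauchy and $\theta_1-\theta_2\sim\mathrm N(0,1/2)$. Let $f$ be $\theta_1$ clipped to $[-t,t]$. Then $\Ex[\Var(f\mid\theta_2,x)]\le1/2$, and updates of $\theta_2$ and $x$ do not change $f$. But $\Var f\to\infty$ as $t\to\infty$. Hence the random scan over $\theta_1,\theta_2,x$ has no spectral gap.
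\end{remark}

\section{Proof of Proposition~\ref{prop:general}}\label{sec:general}

Let $P_B$ denote the update of a block $B$. On $L^2(\pi)$, whose norm we write as $\norm\cdot_\pi$, it is the orthogonal projection onto the functions that do not depend on $B$. Write $P_0$ for the update of $\theta$ and $P_j$ for the update of $x_j$, and set
\[
\D(f)=\sum_{j=0}^K\norm{f-P_jf}_\pi^2 .
\]
Most of the work goes into the Poincar\'e inequality
\begin{equation}\label{eq:poincare}
\Var_\pi f\le C\,\D(f)\qquad\text{for all }f\in L^2(\pi).
\end{equation}
Throughout, $C$ and $\varepsilon$ denote positive constants that may change from line to line. They never depend on $f$ or on the point of $\Ss$ under consideration. The five lemmas of this section are proved in Appendix~\ref{app:lemmas}.

\subsection{The marginal density of $x$}

Each $R_l$ is a sum of squares of affine functions. So, with $\tilde\theta=(\theta^T\;1)^T$, we can write $H(\theta,x)=\tilde\theta^T\tilde Q(x)\tilde\theta$. Here $\tilde Q(x)$ is a finite sum of fixed nonnegative definite matrices of rank one, each multiplied by $1$ or by some $e^{v_l^Tx}$. Let $Q(x)$ be the upper left $N\times N$ block of $\tilde Q(x)$. The null space of $Q(x)$ does not depend on $x$, and $H(\cdot,x)$ is constant along it. Since $g$ is integrable, $Q(x)$ must be positive definite. Completing the square gives
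\begin{equation}\label{eq:square}
H(\theta,x)=h(x)+(\theta-\mu(x))^TQ(x)(\theta-\mu(x)),\qquad h(x)=\frac{\det\tilde Q(x)}{\det Q(x)}\ge1 .
\end{equation}
Thus $\theta\mid x\sim\mathrm N(\mu(x),Q(x)^{-1}/2)$, and the marginal density of $x$ is
\[
\pi(x)\propto e^{-\Phi(x)-h(x)},\qquad \Phi=\psi+\tfrac12\log\det Q .
\]
By the Cauchy--Binet formula, $\det Q$ and $\det\tilde Q$ are exponential sums. Hence $\Phi$ and $\log h$ are conical.

Put $\bar v=\max_l\norm{v_l}$. For every $w\in\R^K$,
\begin{equation}\label{eq:shift}
H(\theta,x+w)\le e^{\bar v\norm w}H(\theta,x),\quad h(x+w)\le e^{\bar v\norm w}h(x),\quad Q(x+w)\preceq e^{\bar v\norm w}Q(x).
\end{equation}
By \eqref{eq:square}, the ellipsoid $E_x=\{\theta:H(\theta,x)\le h(x)+1\}$ satisfies
\begin{equation}\label{eq:kappa}
\int_{E_x}\pi(\theta,x)\,d\theta=\kappa\,\pi(x),\qquad\kappa=\Pr(\chi^2_N\le2)>0 .
\end{equation}

The next two lemmas describe the shape of $\pi(x)$. The first is a version of the familiar Newton polytope test for convergence of an integral.

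\begin{lemma}\label{lem:int}
Let $\Phi$ and $h\ge1$ be any functions on $\R^K$ such that $\Phi$ and $\log h$ are conical, and put $\gamma=(\log h)_\infty\ge0$. The following are equivalent.
\begin{enumerate}
\item[(1)] $\int e^{-\Phi-h}\,dx<\infty$.
\item[(2)] $\Phi_\infty(x)>0$ whenever $x\neq0$ and $\gamma(x)=0$.
\item[(3)] There are $A,\varepsilon,C>0$ such that $\Phi(x)+A\log h(x)\ge\varepsilon\norm x-C$ for all $x$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:steep}
If $h$ is a ratio of two exponential sums, then there are $\varepsilon,M_0>0$ such that $\norm{\nabla h(x)}\ge\varepsilon h(x)$ whenever $h(x)>M_0$.
\end{lemma}

Fix $f\in L^2(\pi)$ and let $F=P_0f$, which is a function of $x$ alone. Define the overlap
\[
\omega(x,x')=\int\min\{\pi(\theta,x),\pi(\theta,x')\}\,d\theta .
\]
The third lemma shows that $\D(f)$ controls the change in $F$ under a translation.

\begin{lemma}\label{lem:move}
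\begin{enumerate}
\item[(1)] If $w$ is a multiple of a coordinate vector, then
\[
\int\{F(x+w)-F(x)\}^2\,\omega(x,x+w)\,dx\le8\,\D(f).
\]
\item[(2)] For all $M,t>0$ there is a constant $C_{M,t}$ such that, for every $w$ with $\norm w\le t$,
\[
\int_{\{h\le M\}}\{F(x+w)-F(x)\}^2\,\pi(x)\,dx\le C_{M,t}\,\D(f).
\]
\end{enumerate}
\end{lemma}

We bound $\int F^2\pi$ separately over three regions. In the two unbounded regions, we move each point to a point of much higher density.

\subsection{A bound on the region of high energy}

Suppose that $h(x)>M$, where $M\ge M_0$ is to be chosen. Since $\mu(x)$ minimizes $H(\cdot,x)$, the gradient of $H(\mu(x),\cdot)$ at $x$ equals $\nabla h(x)$. By Lemma~\ref{lem:steep}, some signed coordinate vector $e$ satisfies $e^T\nabla h(x)\le-\varepsilon h(x)/\sqrt K$. For $s\in[0,1]$, the second derivative of $s\mapsto H(\mu(x),x+se)$ is at most $\bar v^2e^{\bar v}h(x)$. Fix $\delta\in(0,1]$ with $\delta\bar v^2e^{\bar v}\le\varepsilon/\sqrt K$, and put $w=\delta e$ and $\eta=\delta\varepsilon/(2\sqrt K)$. Taylor's theorem gives
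\[
H(\mu(x),x+w)\le(1-\eta)h(x).
\]
For $\theta\in E_x$, the triangle inequality for the quadratic form $\tilde Q(x+w)$, together with \eqref{eq:square} and \eqref{eq:shift}, yields
\[
H(\theta,x+w)^{1/2}\le\{(1-\eta)h(x)\}^{1/2}+e^{\bar v/2}.
\]
If $M$ is large enough, it follows that $H(\theta,x+w)\le(1-\eta/2)h(x)\le H(\theta,x)-\eta M/2$. Since $\psi$ is Lipschitz,
\[
\pi(\theta,x+w)\ge A_M\,\pi(\theta,x)\quad\text{for }\theta\in E_x,\qquad A_M=C^{-1}e^{\eta M/2},
\]
with $C$ independent of $M$. Fix $M$ so large that, in addition, $A_M\ge16K/\kappa$. By \eqref{eq:kappa},
\[
\omega(x,x+w)\ge\kappa\,\pi(x)\qquad\text{and}\qquad\pi(x+w)\ge\kappa A_M\,\pi(x)\ge16K\pi(x).
\]
Therefore
\[
F(x)^2\pi(x)\le\frac2\kappa\{F(x+w)-F(x)\}^2\omega(x,x+w)+\frac1{8K}F(x+w)^2\pi(x+w).
\]
The vector $w$ depends on $x$, but it takes only $2K$ values. Sum the right side over all of them, integrate, and apply Lemma~\ref{lem:move}(1). This gives
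\begin{equation}\label{eq:high}
\int_{\{h>M\}}F^2\pi\,dx\le C\,\D(f)+\tfrac14\norm F_\pi^2 .
\end{equation}

\subsection{A bound on the distant region of low energy}

Keep $M$ fixed. On $\{h\le M\}$, the function $\gamma=(\log h)_\infty$ is bounded by some constant $M_1$. By Lemma~\ref{lem:int}(3), $\Phi_\infty+A\gamma\ge\varepsilon\norm x$. So there is a $t_0>0$ such that $\Phi_\infty(x)\ge\varepsilon\norm x/2$ whenever $h(x)\le M$ and $\norm x>t_0$.

Let $t\ge t_0$, and suppose that $h(x)\le M$ and $\norm x>t$. Move $x$ a distance $t$ toward the origin, to $\bar x=(1-t/\norm x)x$. By homogeneity,
\[
\gamma(\bar x)\le M_1\qquad\text{and}\qquad\Phi_\infty(\bar x)\le\Phi_\infty(x)-\varepsilon t/2 .
\]
Choose $w\in\mathbb Z^K$ with $\norm{x+w-\bar x}\le\sqrt K$. Since $\Phi$ and $\log h$ are conical, $h(x+w)\le C$ and $\Phi(x+w)\le\Phi(x)-\varepsilon t/2+C$. Crucially, $C$ does not depend on $t$. Hence $\pi(x)\le C_1e^{-\varepsilon t/2}\pi(x+w)$ with $C_1$ independent of $t$, and
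\[
F(x)^2\pi(x)\le2\{F(x+w)-F(x)\}^2\pi(x)+2C_1e^{-\varepsilon t/2}F(x+w)^2\pi(x+w).
\]
Since $\norm w\le t+\sqrt K$, the number of possible $w$ is at most $n_t=(2t+2\sqrt K+1)^K$. Fix $t$ so large that $2C_1n_te^{-\varepsilon t/2}\le1/4$. Summing over $w$, integrating, and applying Lemma~\ref{lem:move}(2), we obtain
\begin{equation}\label{eq:low}
\int_{\{h\le M,\ \norm x>t\}}F^2\pi\,dx\le C\,\D(f)+\tfrac14\norm F_\pi^2 .
\end{equation}

\subsection{The spectral gap}

It remains to treat the ball $\{\norm x\le t\}$. Adding a constant to $f$ changes neither side of \eqref{eq:poincare}, so we may assume that $F$ has Lebesgue integral zero over this ball. For $x$ in the ball, Jensen's inequality then gives
\[
F(x)^2\le C\int_{\norm w\le2t}\{F(x+w)-F(x)\}^2\,dw .
\]
Since $h$ is bounded on the ball, Lemma~\ref{lem:move}(2) shows that $\int_{\norm x\le t}F^2\pi\,dx\le C\D(f)$. Adding \eqref{eq:high} and \eqref{eq:low} gives $\norm F_\pi^2\le C\D(f)+\frac12\norm F_\pi^2$. Therefore
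\[
\Var_\pi f\le\norm f_\pi^2=\norm{f-P_0f}_\pi^2+\norm F_\pi^2\le C\,\D(f),
\]
which is \eqref{eq:poincare}.

Now let $P$ be a Gibbs sampler, and let $f$ have mean zero. A list of $k$ blocks acts on $f$ through $k$ successive orthogonal projections, producing $f=f_0,f_1,\dots,f_k$. By Pythagoras and Cauchy--Schwarz,
\[
\norm f_\pi^2-\norm{f_k}_\pi^2=\sum_{i=1}^k\norm{f_i-f_{i-1}}_\pi^2\ge\frac1k\max_i\norm{f-f_i}_\pi^2 .
\]
If component $j$ occurs in the list, then some $f_i$ does not depend on it, and for that $i$ we have $\norm{f-f_i}_\pi\ge\norm{f-P_jf}_\pi$. Every component occurs in some list. Averaging over the lists and using convexity of $\norm\cdot_\pi^2$, we get $\norm f_\pi^2-\norm{Pf}_\pi^2\ge C^{-1}\D(f)$. By \eqref{eq:poincare}, there is a $\rho_0\in(0,1)$ such that
\begin{equation}\label{eq:gap}
\norm{Pf}_\pi\le\rho_0\norm f_\pi\qquad\text{for all mean-zero }f\in L^2(\pi).
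\end{equation}

\subsection{The final step}

Inequality \eqref{eq:gap} says nothing about null sets of starting points. To reach every starting point, we couple the chain with one started nearby, in the spirit of one-shot coupling \citep{RR02}. For $z=(\theta,x)$ and $z'=(\theta',x')$ in $\Ss$, define
\begin{gather*}
\ell(\theta)=\max_l\log^+\{1/R_l(\theta)\},\qquad G(z)=H(\theta,x)+\norm x+\ell(\theta),\\
\Delta(z,z')=\norm{x-x'}+\max_l|\log R_l(\theta)-\log R_l(\theta')| .
\end{gather*}
Overwriting a block of both $z$ and $z'$ with a common value does not increase $\Delta$. We need only the following growth bound on $G$, not a drift condition.

\begin{lemma}\label{lem:growth}
For every block $B$, the update $P_B$ is well defined at every $z\in\Ss$, and $(P_BG)(z)\le CG(z)$.
\end{lemma}

\begin{lemma}\label{lem:close}
If $\Delta(z,z')\le\delta\le1$, then the laws of the new value of $B$, starting from $z$ and from $z'$, are within $C\{\delta G(z)\}^{1/2}$ of each other in total variation.
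\end{lemma}

Let $\Delta(z,z')\le\delta\le1$. Run chains from $z$ and $z'$ using the same lists. As long as all earlier draws have agreed, couple each pair of draws maximally. Up to the first disagreement, the two states stay within $\Delta$-distance $\delta$. By Lemmas~\ref{lem:growth} and~\ref{lem:close} and Jensen's inequality, the probability that the first disagreement occurs at block update number $i+1$ is at most $C\{\delta\,C^iG(z)\}^{1/2}$. The lists have bounded length. So there is a constant $\Gamma>1$ such that the probability of a disagreement during the first $j$ iterations is at most $\Gamma^j\{\delta G(z)\}^{1/2}$.

Choose $\sigma\in(0,1)$ such that each component is left out of an iteration with probability at most $\sigma$. If all draws agree and every component has been updated, then the two states coincide. Hence, for $k\ge j$,
\begin{equation}\label{eq:couple}
\tv{P^k(z,\cdot)-P^k(z',\cdot)}\le\Gamma^j\{\delta G(z)\}^{1/2}+(K+1)\sigma^j .
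\end{equation}

Fix $z$, and let $O_\delta=\{z'\in\Ss:\Delta(z,z')\le\delta\}$. Near $z$, the functions $\log R_l$ are smooth and $\pi$ is continuous and positive. So there is a finite $C_z$ such that $\pi(O_\delta)^{-1/2}\le C_z\delta^{-(N+K)/2}$ for all $\delta\in(0,1]$. Let $\nu$ be $\pi$ conditioned on $O_\delta$. By \eqref{eq:gap} and Cauchy--Schwarz, $\tv{\nu P^k-\pi}\le\pi(O_\delta)^{-1/2}\rho_0^k$. Averaging \eqref{eq:couple} over $z'\sim\nu$ now gives
\[
\tv{P^k(z,\cdot)-\pi}\le\Gamma^j\{\delta G(z)\}^{1/2}+(K+1)\sigma^j+C_z\delta^{-(N+K)/2}\rho_0^k .
\]
Choose $\alpha\in(0,1)$ so small that $\rho_1=(\Gamma/\sigma)^{\alpha(N+K)}\rho_0<1$. Taking $j=\lfloor\alpha k\rfloor$ and $\delta=(\sigma/\Gamma)^{2j}$ yields
\[
\tv{P^k(z,\cdot)-\pi}\le\sigma^{-1}\{G(z)^{1/2}+K+1\}\,\sigma^{\alpha k}+C_z\rho_1^k .
\]
The rate $\max\{\sigma^\alpha,\rho_1\}$ is less than one and does not depend on $z$. This proves Proposition~\ref{prop:general}. \qed

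\section{Proof of Proposition~\ref{prop:main}}\label{sec:main}

The equivalence of (b) and (c) is proved in Appendix~\ref{app:proper}.

Assume (b). The density \eqref{eq:post} has the form \eqref{eq:class}, with $\psi$ linear and with $\Ss$ corresponding to $\X\times(0,\infty)^p$. So Proposition~\ref{prop:general} applies directly to the three-block samplers. It also applies to the sampler that uses the list $(\tau,\theta)$ with probability $r$ and the list $(\tau,\lambda)$ with probability $1-r$. Whatever the initial $\tau$, the $(\theta,\lambda)$-coordinates of that sampler form the hybrid chain. Taking marginals does not increase total variation distance, so (a) holds.

Conversely, suppose that one of the chains is well defined and geometrically ergodic, with limit $\nu$. Let $\pi^*$ be the unnormalized posterior measure on its state space, with $\tau$ integrated out in the hybrid case. Then $\pi^*$ is invariant, and it is finite on compact subsets of the state space. Choose a compact set $O$ with $\nu(O)>0$. By Fatou's lemma,
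\[
\infty>\pi^*(O)=\liminf_{k\to\infty}\int P^k(z,O)\,\pi^*(dz)\ge\nu(O)\int\pi^*(dz),
\]
so the posterior is proper. \qed

\begin{proof}[Proof of Corollary~\ref{cor:flat}]
The posterior density is \eqref{eq:post} with the terms involving $\tau$ deleted and $(n+p)/2$ replaced by $n/2$. It again has the form \eqref{eq:class}, so Proposition~\ref{prop:general} gives geometric ergodicity on $\Ss$ whenever it is proper. Let $V=\sum_{i=0}^m\lambda_i^{-1}Z_iZ_i^T$. Integrating $\theta$ out of the likelihood leaves a constant multiple of the $\mathrm N_{n-p}(0,U^TVU)$ density at $U^Ty$. This is the marginal likelihood treated in Appendix~\ref{app:proper}, for the transformed data and with $X=0$.
\end{proof}

\bigskip
\noindent{\LARGE\bf Appendices}
\appendix
\numberwithin{equation}{section}

\section{Proof that condition (c) characterizes propriety}\label{app:proper}

Put $s_i=-\log\lambda_i$ and $V=\sum_{i=0}^me^{s_i}Z_iZ_i^T$. Given $(\lambda,\tau)$, the vector $Y$ is normal with mean zero and covariance $\Sigma=V+\lambda_0^{-1}XD_\tau X^T$. Since $\lambda_0^{-1}I\preceq V$,
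\[
V\preceq\Sigma\preceq\xi V,\qquad\text{where }\xi=1+\tr(XD_\tau X^T).
\]
In this appendix, let
\[
\Phi(s)=\sum_{i=0}^ma_is_i+\tfrac12\log\det V,\qquad h(s)=1+\sum_{i=0}^mb_ie^{-s_i}+\tfrac12y^TV^{-1}y .
\]
We have $1+\frac12y^TV^{-1}y=\det(V+\frac12yy^T)/\det V$, so the Cauchy--Binet formula shows that $\Phi$ and $\log h$ are conical.

The product of the $\mathrm N_n(0,\Sigma)$ density at $y$ and the prior density of $s$ lies between $C^{-1}\xi^{-n/2}e^{-\Phi-h}$ and $Ce^{-\Phi-h/\xi}$. The lower bound shows that propriety implies $\int e^{-\Phi-h}ds<\infty$. Conversely, if that integral is finite, then Lemma~\ref{lem:int}(3) gives
\[
e^{-\Phi-h/\xi}\le C\xi^Ah^{-A}e^{-\Phi}\le C\xi^Ae^{-\varepsilon\norm s}.
\]
Since $\xi$ has finite prior moments of all orders, the posterior is then proper. Thus propriety is equivalent to statement (2) of Lemma~\ref{lem:int}, which we now make explicit. Write $S(t)=\{i:s_i\ge t\}$.

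First, $\gamma(s)=0$ if and only if $h(ts)$ stays bounded as $t\to\infty$. We have
\[
y^TV^{-1}y=\min\Big\{\sum_ie^{-s_i}\norm{w_i}^2:\ \sum_iZ_iw_i=y\Big\}.
\]
If $y\in\col(Z_{S(0)})$, we can take $w_i=0$ for all $i$ with $s_i<0$. If not, then $\sum_{i:s_i<0}\norm{w_i}^2$ is bounded away from zero on the constraint set. Therefore
\begin{equation}\label{eq:cone}
\gamma(s)=0\iff b_i=0\text{ for all }i\notin S(0),\ \text{ and }\ y\in\col(Z_{S(0)}).
\end{equation}

Next, give each column of $Z_i$ the weight $s_i$. By Cauchy--Binet, $(\log\det V)_\infty(s)$ is the largest total weight of a basis of $\R^n$ chosen among the columns of $Z_0,\dots,Z_m$. Any such basis contains at most $\rank(Z_{S(t)})$ columns of weight at least $t$. The basis chosen greedily in order of decreasing weight attains this bound for all $t$ at once \citep{Edm71}. Writing $s_i=\int_0^\infty I(s_i\ge t)\,dt-\int_{-\infty}^0I(s_i<t)\,dt$, we obtain
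\begin{equation}\label{eq:layer}
\begin{aligned}
2\Phi_\infty(s)&=\int_0^\infty\big\{2a(S(t))+\rank(Z_{S(t)})\big\}\,dt\\
&\quad-\int_{-\infty}^0\big\{2a(S(t)^c)+n-\rank(Z_{S(t)})\big\}\,dt .
\end{aligned}
\end{equation}

Assume (c), and let $s\ne0$ satisfy $\gamma(s)=0$. By (i), the first integrand in \eqref{eq:layer} is positive when $S(t)$ is nonempty, and otherwise it is zero. For $t<0$ we have $S(t)\supseteq S(0)$, so by \eqref{eq:cone} the set $S(t)^c$ satisfies the hypothesis of (ii). The second integrand is therefore negative when $S(t)^c$ is nonempty, and otherwise it is zero. Since $s\neq0$, one of the integrands is nonzero on an interval, and $\Phi_\infty(s)>0$.

Conversely, assume statement (2) of Lemma~\ref{lem:int}. Let $1_S$ be the indicator vector of a nonempty set $S$. By \eqref{eq:cone}, $\gamma(1_S)=0$, and the inequality $\Phi_\infty(1_S)>0$ is (i). If $S$ satisfies the hypothesis of (ii), then $\gamma(-1_S)=0$, and the inequality $\Phi_\infty(-1_S)>0$ is the conclusion of (ii). \qed

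\section{Proofs of the lemmas}\label{app:lemmas}

\subsection{Proof of Lemma~\ref{lem:int}}

Suppose that (2) fails at a point $x_0\neq0$. Then $\Phi$ and $h$ are bounded above on the set of points within distance one of the ray $\{tx_0:t\ge0\}$. That set has infinite volume, so (1) fails.

Assume (2). The sets $\{\Phi_\infty+A\gamma>0\}$ are open, increase with $A$, and cover the unit sphere. By compactness, there are $A,\varepsilon>0$ such that $\Phi_\infty+A\gamma\ge\varepsilon$ on the sphere. Homogeneity gives (3).

Finally, (3) implies (1) because $e^{-h}\le Ch^{-A}$. \qed

\subsection{Proof of Lemma~\ref{lem:steep}}

Write $h=T/T'$, where $T(x)=\sum_{i=1}^I\alpha_ie^{s_i^Tx}$ and $T'(x)=\sum_j\alpha_j'e^{t_j^Tx}$. Let $\mathcal K$ be the convex hull of the $t_j$. Then $\nabla\log T'(x)\in\mathcal K$, and
\[
\nabla\log T(x)=\sum_ip_is_i,\qquad p_i=\alpha_ie^{s_i^Tx}/T(x).
\]
For nonempty $J\subseteq\{1,\dots,I\}$, let $\mathcal K_J$ be the convex hull of $\{s_i:i\in J\}$. There are finitely many such sets. So we can choose $\varepsilon\in(0,1/I]$ such that $\varepsilon'=\varepsilon(1+2I\max_i\norm{s_i})$ is smaller than every nonzero distance between $\mathcal K$ and some $\mathcal K_J$.

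Suppose that $\norm{\nabla\log h(x)}<\varepsilon$, and let $J=\{i:p_i\ge\varepsilon\}$, which is nonempty. Transferring the weights $p_i$ with $i\notin J$ to one index in $J$ moves $\sum_ip_is_i$ by at most $2I\varepsilon\max_i\norm{s_i}$. Hence $\mathcal K_J$ is within distance $\varepsilon'$ of $\mathcal K$, so the two sets share a point $s$.

For $i\in J$ we have $\varepsilon T(x)\le\alpha_ie^{s_i^Tx}$. Since $s\in\mathcal K_J$, a weighted geometric mean of these inequalities gives $\varepsilon T(x)\le(\max_i\alpha_i)e^{s^Tx}$. Since $s\in\mathcal K$, we also have $e^{s^Tx}\le\max_je^{t_j^Tx}\le T'(x)/\min_j\alpha'_j$. Therefore $h(x)\le M_0:=\max_i\alpha_i/(\varepsilon\min_j\alpha_j')$. \qed

\subsection{Proof of Lemma~\ref{lem:move}}

Let $w$ be a multiple of the $j$th coordinate vector, and put $\phi=F-P_jf$. Since $P_jf$ does not depend on $x_j$,
\[
\{F(x+w)-F(x)\}^2=\{\phi(\theta,x+w)-\phi(\theta,x)\}^2\le2\phi(\theta,x+w)^2+2\phi(\theta,x)^2 .
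\]
Multiply by $\min\{\pi(\theta,x),\pi(\theta,x+w)\}$ and integrate over $(\theta,x)$. The result is at most
\[
4\norm\phi_\pi^2\le8\norm{f-P_0f}_\pi^2+8\norm{f-P_jf}_\pi^2\le8\D(f),
\]
which proves (1).

For (2), let $h(x)\le M$, $\theta\in E_x$ and $\norm{w'}\le t$. By \eqref{eq:shift}, $H(\theta,x+w')\le e^{\bar vt}(M+1)$. Since $\psi$ is Lipschitz, $\pi(\theta,x+w')\ge C^{-1}\pi(\theta,x)$, where $C$ depends on $M$ and $t$. By \eqref{eq:kappa},
\[
\omega(x+w',x+w'')\ge C^{-1}\kappa\,\pi(x)\qquad\text{whenever }\norm{w'},\norm{w''}\le t .
\]
Let $w^{(j)}=(w_1,\dots,w_j,0,\dots,0)^T$ for $j=0,\dots,K$. These vectors have norm at most $t$. By Cauchy--Schwarz, the integrand in (2) is at most
\[
\frac{CK}\kappa\sum_{j=1}^K\{F(x+w^{(j)})-F(x+w^{(j-1)})\}^2\,\omega(x+w^{(j-1)},x+w^{(j)}).
\]
After a translation of $x$, part (1) bounds the integral of each term. \qed

\subsection{Proof of Lemma~\ref{lem:growth}}

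By Fubini's theorem, there is a $\theta^\circ\in\Theta$ with $\int g(\theta^\circ,x)\,dx<\infty$. The function $H(\theta^\circ,\cdot)\ge1$ is an exponential sum, so Lemma~\ref{lem:int} gives $\psi(x)+A\log H(\theta^\circ,x)\ge\varepsilon\norm x-C$. For any $\theta\in\Theta$, we have $H(\theta,x)\ge C^{-1}e^{-\ell(\theta)}H(\theta^\circ,x)$. Also $A\log H\le H/2+C$. Hence
\begin{equation}\label{eq:coer1}
\psi(x)+\tfrac12H(\theta,x)\ge\varepsilon\norm x-C\{1+\ell(\theta)\}.
\end{equation}
Applying Lemma~\ref{lem:int} to the marginal density of $x$ gives, in the same way,
\begin{equation}\label{eq:coer2}
\Phi(x)+\tfrac12h(x)\ge\varepsilon\norm x-C .
\end{equation}

Suppose first that $\theta\notin B$. Let $x'$ range over the points that agree with $x$ outside $B$. By \eqref{eq:coer1},
\[
\int\exp\big\{\tfrac12H(\theta,x')+\tfrac\varepsilon2\norm{x'}\big\}\,g(\theta,x')\,dx'_B\le e^{CG(z)} .
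\]
In particular, the conditional density can be normalized. When $\norm{x'-x}\le1$, \eqref{eq:shift} gives $\psi(x')+H(\theta,x')\le CG(z)$, so the normalizing constant is at least $e^{-CG(z)}$. Jensen's inequality now shows that the updated point satisfies $\Ex[H(\theta,x')+\norm{x'}]\le CG(z)$. Since $\ell(\theta)$ is unchanged, the lemma follows in this case.

Now suppose that $\theta\in B$. The update draws the $x$-coordinates in $B$, if there are any, from the density proportional to $e^{-\Phi-h}$. It then draws $\theta'$ from its normal distribution given the new value $x'$. The preceding argument, with \eqref{eq:coer2} in place of \eqref{eq:coer1}, shows that this is well defined and that $\Ex[h(x')+\norm{x'}]\le CG(z)$. By \eqref{eq:square}, $\Ex[H(\theta',x')\mid x']=h(x')+N/2$.

It remains to bound $\ell(\theta')$. Each $R_l$ is either a positive constant or at least $\zeta^2$, where $\zeta$ is a nonconstant affine function of $\theta$. By \eqref{eq:shift}, $Q(x')\preceq Ce^{\bar v\norm{x'}}I$. So, given $x'$, the variable $\zeta(\theta')$ is normal with standard deviation $\varsigma\ge C^{-1}e^{-\bar v\norm{x'}/2}$. Integrating the bound $\Pr(|\zeta|<e^{-t})\le\min\{1,e^{-t}/\varsigma\}$ over $t>0$ gives $\Ex\log^+(1/|\zeta|)\le1+\log^+(1/\varsigma)$. Hence $\Ex[\ell(\theta')\mid x']\le C(1+\norm{x'})$, which completes the proof. \qed

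\subsection{Proof of Lemma~\ref{lem:close}}

If $\Delta(z,z')\le\delta\le1$, then corresponding terms of $H(z)$ and $H(z')$ differ by a factor of at most $e^{(1+\bar v)\delta}$. Since $\psi$ is Lipschitz and $H\ge1$, it follows that $G(z')\le CG(z)$ and
\begin{equation}\label{eq:logdiff}
|\log g(z)-\log g(z')|\le C\delta\min\{H(z),H(z')\}.
\end{equation}
Let $z[\zeta]$ denote $z$ with the block $B$ set equal to $\zeta$. Then \eqref{eq:logdiff} also applies to the pair $z[\zeta]$, $z'[\zeta]$. Let $\nu$ and $\nu'$ be the two laws of the new value of $B$. Up to an additive constant, $\log(d\nu/d\nu')$ equals $\phi(\zeta)=\log g(z[\zeta])-\log g(z'[\zeta])$. The constant cancels in the sum of the two Kullback--Leibler divergences, so by Lemma~\ref{lem:growth},
\[
\mathrm{KL}(\nu,\nu')+\mathrm{KL}(\nu',\nu)=\int\phi\,d\nu-\int\phi\,d\nu'\le C\delta\{(P_BH)(z)+(P_BH)(z')\}\le C\delta G(z).
\]
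The result follows from Pinsker's inequality, $\tv{\nu-\nu'}^2\le\mathrm{KL}(\nu,\nu')/2$. \qed

\begin{thebibliography}{99}\small

\bibitem[Abrahamsen and Hobert(2017)]{AH17}
Abrahamsen, T. and Hobert, J. P. (2017). Convergence analysis of block Gibbs samplers for Bayesian linear mixed models with $p>N$. \emph{Bernoulli} 23, 459--478.

\bibitem[Abrahamsen and Hobert(2019)]{AH19}
Abrahamsen, T. and Hobert, J. P. (2019). Fast Monte Carlo Markov chains for Bayesian shrinkage models with random effects. \emph{J. Multivariate Anal.} 169, 61--80. arXiv:1711.06808.

\bibitem[Awadelkarim et al.(2026)]{Awa26}
Awadelkarim, E., Bolin, D., Jin, X., Simas, A. B. and Wallin, J. (2026). Geometric ergodicity of Gibbs samplers for linear latent models with GIG variance mixtures. arXiv:2602.07944.

\bibitem[Backlund et al.(2021)]{BHJK21}
Backlund, G., Hobert, J. P., Jung, Y. J. and Khare, K. (2021). A hybrid scan Gibbs sampler for Bayesian models with latent variables. \emph{Statist. Sci.} 36. arXiv:1808.09047.

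\bibitem[Bakry et al.(2008)]{BBCG08}
Bakry, D., Barthe, F., Cattiaux, P. and Guillin, A. (2008). A simple proof of the Poincar\'e inequality for a large class of probability measures. \emph{Electron. Commun. Probab.} 13, 60--66.

\bibitem[Bhattacharya et al.(2022)]{BKP22}
Bhattacharya, S., Khare, K. and Pal, S. (2022). Geometric ergodicity of Gibbs samplers for the horseshoe and its regularized variants. \emph{Electron. J. Stat.} 16, 1--57.

\bibitem[Chlebicka et al.(2023)]{CLM23}
Chlebicka, I., {\L}atuszy\'nski, K. and Miasojedow, B. (2023). Solidarity of Gibbs samplers: the spectral gap. arXiv:2304.02109.

\bibitem[Cui and Qin(2025)]{CQ25}
Cui, J. and Qin, Q. (2025). Convergence analysis of data augmentation algorithms in Bayesian lasso models with log-concave likelihoods. arXiv:2512.20041.

\bibitem[de la Cruz and Humeniy(2026a)]{dH26a}
de la Cruz, R. and Humeniy, N. (2026a). Geometric ergodicity of the block Gibbs sampler for Bayesian linear mixed models with scale mixtures of normal random effects. arXiv:2611.05600.

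\bibitem[de la Cruz and Humeniy(2026b)]{dH26b}
de la Cruz, R. and Humeniy, N. (2026b). Geometric ergodicity of the Gibbs sampler for linear mixed models with heavy-tailed errors and random effects. arXiv:2612.02663.

\bibitem[Diaconis and Stroock(1991)]{DS91}
Diaconis, P. and Stroock, D. (1991). Geometric bounds for eigenvalues of Markov chains. \emph{Ann. Appl. Probab.} 1, 36--61.

\bibitem[Edmonds(1971)]{Edm71}
Edmonds, J. (1971). Matroids and the greedy algorithm. \emph{Math. Programming} 1, 127--136.

\bibitem[Griffin and Brown(2010)]{GB10}
Griffin, J. E. and Brown, P. J. (2010). Inference with normal-gamma prior distributions in regression problems. \emph{Bayesian Anal.} 5, 171--188.

\bibitem[Hamura(2025)]{Ham25}
Hamura, Y. (2025). Geometric ergodicity of Gibbs algorithms for a normal model with a global-local shrinkage prior. arXiv:2503.00538.

\bibitem[Jones and Hobert(2001)]{JH01}
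Jones, G. L. and Hobert, J. P. (2001). Honest exploration of intractable probability distributions via Markov chain Monte Carlo. \emph{Statist. Sci.} 16, 312--334.

\bibitem[Mak and Hobert(2026)]{MH26}
Mak, X. and Hobert, J. P. (2026). Extensions of the solidarity principle of the spectral gap for Gibbs samplers to their blocked and collapsed variants. arXiv:2601.06745.

\bibitem[Makalic and Schmidt(2016)]{MS16}
Makalic, E. and Schmidt, D. F. (2016). A simple sampler for the horseshoe estimator. \emph{IEEE Signal Process. Lett.} 23, 179--182.

\bibitem[Pal and Khare(2014)]{PK14}
Pal, S. and Khare, K. (2014). Geometric ergodicity for Bayesian shrinkage models. \emph{Electron. J. Stat.} 8, 604--645.

\bibitem[Papaspiliopoulos and Roberts(2008)]{PR08}
Papaspiliopoulos, O. and Roberts, G. (2008). Stability of the Gibbs sampler for Bayesian hierarchical models. \emph{Ann. Statist.} 36, 95--117.

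\bibitem[Roberts and Rosenthal(2002)]{RR02}
Roberts, G. O. and Rosenthal, J. S. (2002). One-shot coupling for certain stochastic recursive sequences. \emph{Stochastic Process. Appl.} 99, 195--208.

\bibitem[Rom\'an and Hobert(2012)]{RH12}
Rom\'an, J. C. and Hobert, J. P. (2012). Convergence analysis of the Gibbs sampler for Bayesian general linear mixed models with improper priors. \emph{Ann. Statist.} 40, 2823--2849.

\bibitem[Sun et al.(2001)]{STH01}
Sun, D., Tsutakawa, R. K. and He, Z. (2001). Propriety of posteriors with improper priors in hierarchical linear mixed models. \emph{Statist. Sinica} 11, 77--95.

\end{thebibliography}

\end{document}
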